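\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\allowdisplaybreaks

\title{Polynomial Cost for High-Dimensional Hamilton--Jacobi--Bellman
Equations and BSDEs with Locally Lipschitz Generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the cost of solving a viscous Hamilton--Jacobi--Bellman equation, or the
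associated backward SDE, in dimension $d$. The Hamiltonian is locally Lipschitz for the
Euclidean norm of the gradient. It may be non-smooth or super-quadratic, and the terminal
condition may be unbounded. Multilevel Picard approximations are known to suffer from the
curse of dimensionality for equations of this kind. We show that the curse can be avoided:
a randomized algorithm which only evaluates the data reaches root mean square error $\eps$
at a cost polynomial in $d$ and $1/\eps$.

The proof has three parts. An iteration argument bounds the gradient of a truncated
equation, uniformly in the truncation level and in the dimension. A transposed chain rule
then replaces vector-valued Gaussian weights by scalar ones. Finally, a tree of coupled
Brownian paths restores the decay of the variances, which is lost when the Hamiltonian is
not smooth.
\end{abstract}

\noindent\textit{Keywords:} BSDEs, Hamilton--Jacobi--Bellman equations, locally Lipschitz
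generators, curse of dimensionality, multilevel Monte Carlo

\section{Introduction}

Since the work of Pardoux and Peng \cite{PP90,PP92}, backward stochastic differential
equations (BSDEs) have served as a probabilistic counterpart of semilinear parabolic
equations. If $W$ is a Brownian motion in $\R^d$, then
\begin{equation}\label{bsde}
Y_t=g(W_1)+\int_t^1H(s,W_s,Z_s)\,ds-\int_t^1Z_s\cdot dW_s
\end{equation}
corresponds, through $Y_t=u(t,W_t)$ and $Z_t=\nabla u(t,W_t)$, to
\begin{equation}\label{pde}
\partial_tu+\tfrac12\Delta u+H(t,x,\nabla u)=0,\qquad u(1,\cdot)=g.
\end{equation}
For $H$ convex in its last variable this is the Hamilton--Jacobi--Bellman (HJB) equation
of a drift control problem. Grid methods need a number of points which is exponential in
$d$. An algorithm is said to overcome this curse of dimensionality if it computes
$Y_0=u(0,0)$ with error $\eps$ at a cost polynomial in both $d$ and $1/\eps$.

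\paragraph{}
For $H(p)=|p|^2/2$ the Cole--Hopf transform reduces the problem to a single expectation.
Neural network methods \cite{HJE} perform well in experiments but come without a bound on
the cost of training. Branching diffusions \cite{HOTTW} need a polynomial nonlinearity and
a smallness condition. Polynomial bounds for arbitrary horizons were obtained for the
multilevel Picard (MLP) approximations of \cite{EHJK}. They were proved in \cite{HJKNW} for
Lipschitz nonlinearities which do not depend on the gradient, in \cite{BHHJK} for
Allen--Cahn equations by means of a truncation, and in \cite{HJK,NNW} for
gradient-dependent nonlinearities.

The last two works need a Lipschitz condition in the gradient which controls the maximum
norm Lipschitz constant uniformly in $d$. Hamiltonians from control theory are typically
Lipschitz, or only locally Lipschitz, for the Euclidean norm. For instance, $H(p)=|p|$ has
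Lipschitz constant $\sqrt d$ for the maximum norm. This is a real obstruction:
Hutzenthaler and Nguyen \cite{HN} gave an HJB equation of this kind for which MLP
approximations do suffer from the curse of dimensionality. To the best of our knowledge, it
has remained open whether any algorithm has polynomial cost in the Euclidean setting.

\paragraph{}
Theorem \ref{main} below answers this question affirmatively. Its assumptions compare with
earlier ones as follows.
\begin{itemize}
\item The Lipschitz condition in the gradient refers to the Euclidean norm. There is no
smallness or smoothness condition, and only values of the data are used.
\item Quadratic and super-quadratic Hamiltonians are allowed, together with unbounded data
whose gradients are unbounded as well. The admissible growth is the range $r\ell<1$ in which
Richou \cite{Richou} proved well-posedness.
\item Differences of convex Hamiltonians are included, hence also Isaacs equations with
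separated controls.
\item Unlike \cite{NNW}, we keep the diffusion coefficient constant and do not let $H$
depend on $u$. Our polynomial also has a much higher degree than the MLP bounds, so the
result concerns complexity and is not a practical method.
\end{itemize}

\paragraph{}
We now describe the proof. Its first step follows H.~Geiss, Labart, Richou and Steinicke
\cite{GLRS}, who build on \cite{Richou}. They truncate the equation, insert a crude bound
for $Z$ into a Girsanov representation, and iterate until the bound no longer depends on
the truncation. We show that this iteration also removes the dependence on the dimension.
At accuracy $\eps$ it leads to a Lipschitz constant of order $L^{r\ell/2}$, where
$L\approx\log(d/\eps)$. About $L/\log L$ Picard steps are then enough, so each step may
multiply the cost by a power of $L$, but not by a power of $d$.

Estimating a gradient with a Gaussian weight does cost a factor $d$ in each step. To avoid
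it, observe that the chain rule gives $\nabla[H(z)]=(Dz)^\top\nabla H(z)$, and that for a
gradient field $z$ this equals $Dz\,\nabla H(z)$. The latter is a directional derivative
and only needs a scalar weight. Our approximations are not gradient fields, so their curl
is carried through the induction.

Since $\nabla H$ may be discontinuous, the resulting differences of consecutive levels are
small only after averaging. We average on a tree. Small and expensive corrections to $z$
are evaluated near the root, on paths which are merely coupled with the true one, while
large and cheap ones are evaluated near the leaves. The coupling error is bounded by a
Malliavin norm, which is free of $d$. This is the estimate of S.~Geiss and Zhou \cite{GZ}
that is used in \cite{GLRS} to prove differentiability. The multilevel recursion is
modelled on \cite{Giles,EHJK,HJKNW}, and branching at geometrically spaced times was used
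for digital options by Giles and Haji-Ali \cite{GH}.

\paragraph{}
Section \ref{setting} fixes the notation and Section \ref{sec:main} states the result.
Section \ref{sec:trunc} treats the truncation. Sections \ref{sec:samplers} and
\ref{sec:recursion} construct and analyse the algorithm for the truncated equation, and
Section \ref{sec:finish} completes the proof. The Appendix contains a regularization lemma.

\section{Setting and notations}\label{setting}

\subsection{Gaussian estimates}
\begin{itemize}
\item $|\cdot|$ is the Euclidean norm of a vector and the Hilbert--Schmidt norm of a matrix
or tensor. We write $\|F\|_2=(\E|F|^2)^{1/2}$ and $\|\phi\|_\infty=\sup|\phi|$.
\item The letters $\xi,\xi',\xi_j$ denote independent standard Gaussian vectors in $\R^d$,
and $P_\tau\phi(x)=\E\phi(x+\sqrt\tau\xi)$.
\item For a vector field $m$ we put $Dm=(\partial_jm_i)_{i,j}$ and
$\curl m=Dm-(Dm)^\top$. These operators and $P_\tau$ act on the space variable.
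\end{itemize}
Bessel's inequality for the first two Wiener chaoses gives, for $F$ and $\phi$ with values
in any Euclidean space,
\begin{equation}\label{bessel}
|\E[F\otimes\xi]|\le\|F\|_2,\qquad
|DP_\tau\phi|\le\frac{\|\phi\|_\infty}{\sqrt\tau},\qquad
|D^2P_\tau\phi|\le\frac{\sqrt2\,\|\phi\|_\infty}{\tau}.
\end{equation}
We need the coupling estimate mentioned above only in the form of the Gaussian Poincar\'e
inequality,
\begin{equation}\label{poincare}
\|\phi(x+\sqrt\tau\xi)-P_\tau\phi(x)\|_2\le\sqrt\tau\,\|D\phi\|_\infty .
\end{equation}

\subsection{The cost of an algorithm}
We use the real number model. One unit is charged for an arithmetic operation, a
comparison, an elementary function, a scalar uniform or normal random number, and an
evaluation of one of the functions $g,H^+,H^-$ introduced below.

\section{The main result}\label{sec:main}

Let $c\ge1$, $A_0\ge1$ and $\ell\ge0$.

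\begin{assumption}[dependence on the gradient]\label{ass-p}
We have $H=H^+-H^-$, where $H^\pm\colon[0,1]\times\R^d\times\R^d\to\R$ are measurable and
convex in the last variable. Moreover, $|g(0)|\le A_0$, $|H^\pm(t,0,0)|\le A_0$ and
\[
|H^\pm(t,x,p)-H^\pm(t,x,p')|\le c\,(1+|p|^\ell+|p'|^\ell)\,|p-p'|.
\]
\end{assumption}

\begin{assumption}[dependence on the state]\label{ass-x}
One of the following conditions holds.
\begin{enumerate}
\item[(L)] $\ell=0$, the function $g$ is $A_0$-Lipschitz, and $H^\pm(t,\cdot,p)$ is
$A_0(1+|p|)$-Lipschitz. In this case we put $r=0$.
\item[(S)] $\ell\ge1$, $0\le r<1/\ell$, and each of the functions $\psi=g$ and
$\psi=H^\pm(t,\cdot,p)$ satisfies
\[
|\psi(x)-\psi(x')|\le c\,(1+|x|_*^r+|x'|_*^r)\,|x-x'|.
\]
Here $|\cdot|_*$ is a seminorm on $\R^d$ with $|x|_*\le|x|$ and $\E|W_1|_*\le c$.
\end{enumerate}
\end{assumption}

In case (L), equation \eqref{bsde} has a unique square integrable solution \cite{PP90}. In
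case (S) it has a unique square integrable solution for which $|Z_t|/(1+|W_t|_*^r)$ is
bounded. This goes back to \cite{Richou} and is recovered in Proposition
\ref{trunc-error}. In both cases $(Y,Z)$ denotes that solution.

\begin{thm}\label{main}
There are a universal constant $q$ and a constant $C=C(c,\ell,r)$ with the following
property. For all $d\ge1$, $A_0\ge1$ and $\eps\in\,]0,1[$ there is a randomized algorithm
of cost at most
\[
C\Big(\frac{A_0\,d}{\eps}\Big)^{q/(1-r\ell)}
\]
whose output $\widehat Y$ satisfies $\|\widehat Y-Y_0\|_2\le\eps$ for all data which obey
Assumptions \ref{ass-p} and \ref{ass-x}.
\end{thm}

\begin{rem}\hfill
\begin{enumerate}
\item The cost is polynomial in $d$ and $1/\eps$ whenever $c,\ell,r$ are fixed and $A_0$
grows polynomially in $d$. Any other time horizon is reduced to $1$ by scaling, which does
not change the exponent.
\item Convexity is used only in Lemma \ref{regul}, to compute a regularization of $H$. We
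do not know whether the theorem holds for an arbitrary Lipschitz Hamiltonian given by its
values alone. We make no claim for degenerate or controlled diffusion coefficients.
\end{enumerate}
\end{rem}

\begin{example}\hfill
\begin{enumerate}[(a)]
\item Let $H(t,x,p)=\sup_\alpha\{\mu(t,x,\alpha)\cdot p-\varrho(t,x,\alpha)\}$, where
$|\mu|\le c$, $|\varrho(t,0,\alpha)|\le A_0$, and $\mu,\varrho$ are $A_0$-Lipschitz in $x$.
Then (L) holds with $H^-=0$. Controls in the Euclidean unit ball give $H(p)=|p|$.
\item Let $H(p)=|p|^{\ell+1}$ and $g(x)=d^{-r/2}|x|^{1+r}$. Then (S) holds with
$|x|_*=|x|/\sqrt d$.
\item Let $H(p)=|B_1p|^4-|B_2p|^3$ with matrices of operator norm at most $1$, and let $g$
be $1$-Lipschitz. Then (S) holds with $\ell=3$, $r=0$ and $|\cdot|_*=0$.
\end{enumerate}
\end{example}

\section{Bounds for the truncated BSDE}\label{sec:trunc}

In this section $C$ denotes constants which depend only on $c,\ell,r$.

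\subsection{Truncation}
Let $M>0$, and let $\pi$ be the projection onto the Euclidean ball of radius $\rho$. We
take $\rho=\infty$ in case (L) and $\rho<\infty$ in case (S). Put $\kappa=c(1+2M^\ell)$,
$\Lambda=2\kappa$, and
\[
\bar g=g\circ\pi,\qquad
\bar H^\pm(t,x,p)=\min_{|p'|\le M}\{H^\pm(t,\pi x,p')+\kappa|p-p'|\},\qquad
\bar H=\bar H^+-\bar H^-.
\]
Then $\bar H(t,x,p)=H(t,\pi x,p)$ for $|p|\le M$. Distinguishing whether or not both $p$
and $p'$ lie in this ball, we get
\begin{equation}\label{Hbar}
|\bar H(t,x,p)-\bar H(t,x,p')|\le\min\{\Lambda,\ 4c(1+|p|^\ell+|p'|^\ell)\}\,|p-p'|.
\end{equation}
The truncated data are globally Lipschitz in $x$. In case (S), $\bar g$ and $\bar H^\pm$
also satisfy the inequality of Assumption \ref{ass-x}, because $|\pi x|_*\le|x|_*$.

By Picard iteration and \eqref{bessel} there is a unique function $\bar u$ with bounded
gradient such that
\begin{equation}\label{mild}
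\bar u(t,\cdot)=P_{1-t}\bar g+\int_0^{1-t}
P_h\big[\bar H(t+h,\cdot,\nabla\bar u(t+h,\cdot))\big]\,dh .
\end{equation}
By the Clark--Ocone formula, $(\bar u,\nabla\bar u)$ evaluated along a Brownian motion
solves the BSDE with data $(\bar g,\bar H)$.

Fix $t,x,x'$. Let $X_s=x+W_s-W_t$ and $\bar Z_s=\nabla\bar u(s,X_s)$, and define
$X',\bar Z'$ in the same way from $x'$. Write
$\bar H(s,X_s',\bar Z_s)-\bar H(s,X_s',\bar Z_s')=\mu_s\cdot(\bar Z_s-\bar Z'_s)$, where
$|\mu_s|$ is bounded by the minimum in \eqref{Hbar}. Let $\QQ$ be the Girsanov measure
under which $W$ has drift $\mu$ on $[t,1]$. Then
\begin{equation}\label{girsanov}
\bar u(t,x)-\bar u(t,x')=\E^\QQ\Big[\bar g(X_1)-\bar g(X_1')
+\int_t^1\big(\bar H(s,X_s,\bar Z_s)-\bar H(s,X_s',\bar Z_s)\big)ds\Big].
\end{equation}

\subsection{Bounds which depend neither on the truncation nor on the dimension}

\begin{prop}\label{gradient}
There is a constant $a=a(c,\ell,r)$ such that, for all $M$ and $\rho$, we have
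$|\nabla\bar u|\le aA_0$ in case {\rm(L)} and $|\nabla\bar u(t,x)|\le a(1+|x|_*^r)$ in case
{\rm(S)}.
\end{prop}

\begin{proof}
In case (L) we have $\Lambda=6c$, and $\bar H(t,\cdot,0)$ is $2A_0$-Lipschitz. By
\eqref{mild} and \eqref{bessel},
\[
\|\nabla\bar u(t,\cdot)\|_\infty\le3A_0
+\Lambda\int_t^1\frac{\|\nabla\bar u(s,\cdot)\|_\infty}{\sqrt{s-t}}\,ds .
\]
Multiplying by $e^{-16\Lambda^2(1-t)}$ and taking the supremum in $t$ gives
$|\nabla\bar u|\le6e^{16\Lambda^2}A_0$.

In case (S), suppose that $|\nabla\bar u(s,y)|\le\alpha+\beta|y|_*^r$ for all $s,y$. Let
$|x-x'|\le1$. By \eqref{Hbar} and Young's inequality,
\[
|\mu_s|\le C\big(1+\alpha^\ell+\beta^\ell(1+|X_s|_*)^{r\ell}\big)
\le C\big(1+\alpha^\ell+\beta^{\ell/(1-r\ell)}+|X_s|_*\big).
\]
The assumptions on the seminorm give
$\E^\QQ|X_s|_*\le|x|_*+c+\int_t^s\E^\QQ|\mu_v|\,dv$. Hence, by Gronwall's lemma,
\[
\E^\QQ|X_s|_*\le C\big(1+|x|_*+\alpha^\ell+\beta^{\ell/(1-r\ell)}\big).
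\]
We insert this into \eqref{girsanov}, use Jensen's inequality (note that $r<1$), and let
$x'\to x$. This yields
\[
|\nabla\bar u(t,x)|\le C_*\big(1+\alpha^{r\ell}+\beta^{r\ell/(1-r\ell)}\big)+C_*|x|_*^r
\]
with $C_*=C_*(c,\ell,r)$. The supposed bound holds with $\beta=C_*$ and
$\alpha_0=\|\nabla\bar u\|_\infty$. It therefore holds with $\beta=C_*$ and each of the
numbers
\[
\alpha_{i+1}=C_*\big(1+\alpha_i^{r\ell}+C_*^{r\ell/(1-r\ell)}\big).
\]
As $r\ell<1$, this sequence converges to the unique fixed point of the recursion, which
does not depend on $\alpha_0$.
\end{proof}

In case (L) we choose $M=aA_0$. The truncation is then inactive, and $\bar u(0,0)=Y_0$. In
case (S) we choose, for $R\ge1$,
\begin{equation}\label{choice}
M=a(1+R^r),\qquad\rho=\sqrt d+R,\qquad\text{so that}\qquad\Lambda\le CR^{r\ell},
\end{equation}
and we put $(Y^R_t,Z^R_t)=(\bar u,\nabla\bar u)(t,W_t)$.

\begin{prop}\label{trunc-error}
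In case {\rm(S)}, equation \eqref{bsde} has a unique solution in the class described in
Section \ref{sec:main}, and $|Y_0-Y^R_0|\le Cd\,e^{-R^2/10}$.
\end{prop}

\begin{proof}
Let $\Omega_R=\{\sup_t|W_t|_*\le R,\ \sup_t|W_t|\le\rho\}$. L\'evy's inequality and Gaussian
concentration give $\PP(\Omega_R^c)\le4e^{-((R-c)^+)^2/2}$.

Let $(Y',Z')$ solve either \eqref{bsde} or its truncation at a level $R'\ge R$, and assume
that $|Z'_t|\le a(1+|W_t|^r_*)$. Along $(W,Z')$, the data of its equation coincide on
$\Omega_R$ with those of level $R$. Elsewhere they differ by at most $C(1+\sup_t|W_t|^2)$,
because $r(\ell+1)<2$. The standard estimate for Lipschitz BSDEs
\cite[Proposition 2.1]{EPQ} and the Cauchy--Schwarz inequality give
\[
\big\|\sup_t|Y'_t-Y^R_t|\big\|_2+\Big(\E\int_0^1|Z'_t-Z^R_t|^2dt\Big)^{1/2}
\le Ce^{C\Lambda^2}d\;\PP(\Omega_R^c)^{1/4}\le Cd\,e^{-R^2/10},
\]
where we used $2r\ell<2$ in the last step.

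By Proposition \ref{gradient}, $(Y^R,Z^R)$ is thus a Cauchy family as $R\to\infty$. Its
limit obeys the same bound for $Z$ and the stated error estimate. It solves \eqref{bsde},
since on $\Omega_R$ all approximations of level at least $R$ satisfy this equation with
$|Z|\le M$. For uniqueness, enlarge $a$ in \eqref{choice} so that two given solutions obey
the bound. Both are then the limit of the same family.
\end{proof}

\section{Samplers and an approximate chain rule}\label{sec:samplers}

\subsection{Parameters}\label{param}
From now on we work with the truncated data. Let $A\ge1$ be such that $\bar g$ is
$A$-Lipschitz, $x\mapsto H^\pm(t,\pi x,p)$ is $A/2$-Lipschitz for $|p|\le M$, and
$|\bar g(0)|,|\bar H(t,0,0)|\le A$. By \eqref{girsanov} we have $|\nabla\bar u|\le2A$.

Fix $\gamma\in\,]0,1/5]$ and an integer $L$ with
\begin{equation}\label{L-cond}
A,\ d,\ M\le e^L\qquad\text{and}\qquad\Lambda\le L^{1/2-2\gamma}.
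\end{equation}
We assume throughout that $L$ is larger than a constant which depends only on $\gamma$. Put
\[
K=L^\gamma,\qquad N=L^8,\qquad h_0=e^{-10L},\qquad
\delta_k=e^{8L}K^{-k},\qquad v_k=L^3\delta_k\qquad(k\in\mathbb Z).
\]
Let $n$ be the smallest integer with $\delta_n\le e^{-3L}$. Then $n+3\le L$,
$\delta_n\ge e^{-3L}/K$, $\Lambda K^2\le\sqrt L$, and
\begin{equation}\label{geom}
\sum_{i\ge1}N^{-i/2}v_{k+1-i}\le\sum_{i\ge1}N^{-i/2}v_{k-i}\le\frac{\delta_k}4 .
\end{equation}

With the weight $w(t)=e^{L(1-t)}$ we define
\[
z=\frac{\nabla\bar u}{w},\qquad f(t,x,p)=\frac{\bar H(t,x,w(t)p)}{w(t)},\qquad
\phi(t,x)=f(t,x,z(t,x)),
\]
and $m_0(t,\cdot)=e^{-L(1-t)}\nabla P_{1-t}\bar g$. By \eqref{mild},
$z(t,\cdot)=m_0(t,\cdot)+\int_0^{1-t}e^{-Lh}\nabla P_h\phi(t+h,\cdot)\,dh$.

Since $|\phi-f(\cdot,\cdot,0)|\le2\Lambda A$, we have
$|\nabla P_h\phi|\le3\Lambda A/\sqrt h$. We only consider times $t\le1-h_0$ and restrict the
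integral to the possibly empty interval $I_t=[h_0,1-h_0-t]$. This gives
\begin{equation}\label{cut}
\Big|z(t,\cdot)-m_0(t,\cdot)-\int_{I_t}e^{-Lh}\nabla P_h\phi(t+h,\cdot)\,dh\Big|
\le12\Lambda A\sqrt{h_0}\le\frac{\delta_n}2 .
\end{equation}

Let $H_\delta$ be the regularization of Lemma \ref{regul}. For $0\le k\le n$ put
$f_k(t,x,p)=H_{w(t)\delta_k}(t,x,w(t)p)/w(t)$. Then
\begin{equation}\label{fk}
|f_k-f|\le\Lambda\delta_k,\quad|\nabla_xf_k|\le A,\quad|\nabla_pf_k|\le\Lambda,\quad
\nabla_pf_k\text{ is }\tfrac{\Lambda}{\delta_k}\text{-Lipschitz in }p .
\end{equation}
The same lemma provides a \emph{gradient routine}. It returns both gradients of $f_k$ with
root mean square error at most $e^{-12L}$, at a cost of at most $e^{q_0L}$, where $q_0$ is
universal.

\subsection{Samplers}

\begin{definition}
A \emph{sampler of size $v$} is a procedure which, run at $(t,x)$, returns
\[
S=\Phi(t,\sigma,x+\sqrt\sigma\xi,\omega)\in\R^d\qquad\text{and}\qquad\zeta=\xi/\sqrt\sigma .
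\]
Here $\sigma\in[h_0/2,1/2]$, $\xi$ and $\omega$ are independent, their laws do not depend
on $x$, and $\E_\omega|\Phi(t,\sigma,y,\omega)|^2\le v^2\sigma$ for all $t,\sigma,y$. Its
\emph{mean} is the field $m(t,x)=\E S$.
\end{definition}

The mean is smooth in $x$, and $Dm=\E[S\zeta^\top]$. Conditioning on $\sigma$ and using
\eqref{bessel} gives the first of the following bounds. The others follow by conditioning
on $(\sigma,\xi)$. For $b\in\R^d$,
\begin{equation}\label{sampler}
|Dm|\le v,\qquad\|S\|_2\le v,\qquad\|S\zeta^\top b\|_2\le v|b|,\qquad
\E\big[|S|^2|\zeta\cdot b|\big]\le v^2|b| .
\end{equation}
The third bound is the reason for transposing the chain rule: $S\zeta^\top b$ only involves
the scalar weight $\zeta\cdot b$.

We shall construct samplers $S_0,\dots,S_n$ with means $m_0,\dots,m_n$. Put
$z_k=m_0+\dots+m_k$. The induction hypothesis reads as follows.
\begin{enumerate}
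\item[$(\mathrm P_k)$] For every $l\le k$ the sampler $S_l$ has size $v_l$, and
\[
|z_l-z|\le\delta_l,\qquad|\curl z_l|\le\delta_l,\qquad|D\curl z_l|\le v_l .
\]
\end{enumerate}
For $S_0$ we take $\sigma=(1-t)/2$ and
\[
\Phi(t,\sigma,y,\xi')=e^{-L(1-t)}\big(\bar g(y+\sqrt\sigma\xi')-\bar g(y)\big)\xi'/\sqrt\sigma .
\]
Its mean is $m_0$, and $\E|\Phi|^2\le3A^2d^2\le\delta_0^2\sigma$. So $S_0$ even has size
$\delta_0$. Since $m_0$ is a gradient and $|m_0-z|\le3A$, property $(\mathrm P_0)$ holds.

\subsection{The chain rule along a branch}\label{branch}
Assume $(\mathrm P_k)$. Fix $J\ge k+2$, $s\le1-h_0$, $\tau\in\,]0,1]$ and $y_0\in\R^d$. Put
$\tau_j=\tau N^{-j}$ for $0\le j<J$, and $\tau_J=0$. A \emph{branch} is the Gaussian walk
\[
y_{j+1}=y_j+\sqrt{\tau_j-\tau_{j+1}}\,\xi_j,\qquad0\le j<J .
\]
We write $y=y_J$ and $\chi_j=\xi_j/\sqrt{\tau_j-\tau_{j+1}}$. Note that $y-y_j$ has
covariance $\tau_jI$.

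For $1\le i\le k+1$ we attach to $y_i$ a total of $N^i+1$ independent runs of $S_{k+1-i}$.
Each of them is run at $(s,y_i+\sqrt{\tau_i}\xi')$ with its own $\xi'$. Let $\widehat m_i$
be the average of the first $N^i$ outputs, and let $G_i=S\zeta^\top$ be formed from the last
run. Define
\begin{equation}\label{ak}
\widehat z=\sum_{i=1}^{k+1}\widehat m_i,\quad F_k=f_k(s,y,\widehat z),\quad
b=\nabla_pf_k(s,y,\widehat z),\quad
a_k=\nabla_xf_k(s,y,\widehat z)+\sum_{i=1}^{k+1}G_ib .
\end{equation}
Let $\widetilde a_k$ be the version of $a_k$ in which the two gradients are supplied by the
gradient routine. The laws of $F_k$ and $\widetilde a_k$ do not depend on $J$. We denote by
$\E_j$ the conditional expectation given $y_1,\dots,y_j$ and everything attached to these
points. The gradient routine is attached to $y_J$.

\begin{lem}\label{chain}
Under $(\mathrm P_k)$ we have
\begin{align}
\|F_k-\phi(s,y)\|_2&\le3\Lambda\delta_k,\label{value}\\
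\|\widetilde a_k\|_2&\le3\Lambda\delta_kN^{J/2},\label{crude}\\
\|\E_j\widetilde a_k-\E_j[F_k\chi_j]\|_2&\le3\Lambda\delta_kN^{j/2},\qquad0\le j<J.\label{key}
\end{align}
\end{lem}

\begin{proof}
In this proof $i$ runs through $\{1,\dots,k+1\}$, and we suppress the time $s$.

\emph{Step 1: the first two bounds.} Given the walk, $\widehat m_i$ has mean
$P_{\tau_i}m_{k+1-i}(y_i)$ and variance at most $N^{-i}v_{k+1-i}^2$. By \eqref{poincare} and
\eqref{sampler},
\[
\|\widehat m_i-m_{k+1-i}(y)\|_2\le2N^{-i/2}v_{k+1-i}.
\]
So $\|\widehat z-z_k(y)\|_2\le\delta_k/2$ by \eqref{geom}, and \eqref{value} follows from
$(\mathrm P_k)$ and \eqref{fk}.

Given the walk, $G_i$ is independent of $\widehat z$ and of the gradient routine. Hence
\eqref{sampler} and \eqref{geom} give
\begin{equation}\label{early}
\|\widetilde a_k-a_k\|_2\le3v_0e^{-12L}\le\delta_n,\qquad
\sum_{i\le j}\|G_ib\|_2\le\Lambda\sum_{i\le j}v_{k+1-i}\le\tfrac14\Lambda\delta_kN^{j/2}.
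\end{equation}
Together with $A\le\delta_0\le\delta_kN^{J/2}$, this proves \eqref{crude}.

\emph{Step 2: two expressions for one derivative.} Let $\nu$ run through the runs which
enter some $\widehat m_i$ with $i>j$, and denote their variables by
$\sigma_\nu,\xi_\nu,S^\nu,\zeta_\nu$. Add a vector $\theta$ to the increment
$y_{j+1}-y_j$. This shifts $y$ by $\theta$, and it shifts by $\theta$ the point at which
$\Phi$ is evaluated in each run $\nu$. It has no other effect on $F_k$.

We compute the derivative of $\E_jF_k$ at $\theta=0$ in two ways. Absorbing the shift into
$\xi_j$ gives $\E_j[F_k\chi_j]$. Absorbing it into the vectors $\xi_\nu$ instead turns
$\E_jF_k$ into
\[
\E_j\Big[f_k(y+\theta,\widehat z)
\prod_\nu e^{\zeta_\nu\cdot\theta-|\theta|^2/(2\sigma_\nu)}\Big].
\]
Therefore
\begin{equation}\label{two}
\E_j[F_k\chi_j]=\E_j[\nabla_xf_k(y,\widehat z)]+\sum_\nu\E_j[F_k\zeta_\nu].
\end{equation}

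\emph{Step 3: linearization in a single run.} Let $\nu$ belong to $\widehat m_i$. Put
$v=v_{k+1-i}$, $z'=\widehat z-N^{-i}S^\nu$ and $b'=\nabla_pf_k(y,z')$. Let $\E'$ denote the
expectation over the run $\nu$ alone. Then $\E'\zeta_\nu=0$, and
\[
\E'[S^\nu\zeta_\nu^\top]=\bar G_i:=P_{\tau_i}Dm_{k+1-i}(y_i),\qquad|\bar G_i|\le v .
\]
By \eqref{fk},
\[
|F_k-f_k(y,z')-N^{-i}b'\cdot S^\nu|\le\frac{\Lambda|S^\nu|^2}{2\delta_kN^{2i}},\qquad
|\E'b-b'|\le\frac{\Lambda v}{\delta_kN^i}.
\]
Testing against unit vectors and using the last bound in \eqref{sampler}, we obtain
\[
\big|\E'[F_k\zeta_\nu]-N^{-i}\bar G_i^\top\E'b\big|\le\frac{3\Lambda v^2}{2\delta_kN^{2i}} .
\]
We sum over the $N^i$ runs of $\widehat m_i$ and over $i>j$. By \eqref{geom},
\begin{equation}\label{taylor}
\Big|\sum_\nu\E_j[F_k\zeta_\nu]-\sum_{i>j}\E_j[\bar G_i^\top b]\Big|
\le\tfrac18\Lambda\delta_k .
\end{equation}

\emph{Step 4: transposition.} For $i>j$ we have $\E_j[G_ib]=\E_j[\bar G_ib]$. By
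\eqref{ak}, \eqref{two} and \eqref{taylor}, the difference $\E_ja_k-\E_j[F_k\chi_j]$ is
within $\Lambda\delta_k/8$ of
\[
\sum_{i\le j}\E_j[G_ib]+\E_j\Big[\sum_{i>j}(\bar G_i-\bar G_i^\top)b\Big].
\]
The first sum was estimated in \eqref{early}. The second one is empty if $j>k$, so let
$j\le k$. We have $\bar G_i-\bar G_i^\top=P_{\tau_i}\curl m_{k+1-i}(y_i)$, and
$|D\curl m_{k+1-i}|\le2v_{k-i}$ by $(\mathrm P_k)$. Moreover,
$\sum_{i>j}\curl m_{k+1-i}=\curl z_{k-j}$. Thus \eqref{poincare} and \eqref{geom} give
\[
\Big\|\sum_{i>j}(\bar G_i-\bar G_i^\top)\Big\|_2
\le\|\curl z_{k-j}\|_\infty+2\sum_{i>j}N^{-i/2}v_{k-i}
\le K^j\delta_k+\tfrac12\delta_k .
\]
Since $|b|\le\Lambda$, $K\le N^{1/2}$ and $\delta_n\le\Lambda\delta_k$, the left-hand side
of \eqref{key} is at most
$\Lambda\delta_kN^{j/2}(\frac18+\frac14+1+\frac12+1)\le3\Lambda\delta_kN^{j/2}$.
\end{proof}

\section{The multilevel recursion}\label{sec:recursion}

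Let $0\le k<n$, and suppose that $S_0,\dots,S_k$ have been constructed. The sampler
$S_{k+1}$, run at $(t,x)$, proceeds as follows.
\begin{enumerate}
\item Draw $h\in[h_0,1]$ with density $1/(10Lh)$. Put $\sigma=\tau=h/2$, $s=t+h$ and
$y_0=x+\sqrt\tau\xi$. If $h\notin I_t$, return $S=0$.
\item Otherwise grow a tree of depth $J=k+2$ from the root $y_0$. Every node of depth $j<J$
has $N$ children, obtained by adding independent centred Gaussian vectors with covariance
$(\tau_j-\tau_{j+1})I$.
\item Attach to the nodes, independently, the runs and the calls of the gradient routine
which Section \ref{branch} prescribes for the index $k$, and also those for the index $k-1$.
Each path from the root to a leaf is then a branch and determines a value of
$\widetilde a_k-\widetilde a_{k-1}$, where $\widetilde a_{-1}=0$.
\item Let $\mathcal A$ be the average of these values over the $N^J$ leaves. Return
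$S=10Lh\,e^{-Lh}\mathcal A$.
\end{enumerate}
The output depends on $x$ only through $y_0$, as a sampler requires.

\begin{prop}\label{induction}
Property $(\mathrm P_k)$ implies $(\mathrm P_{k+1})$.
\end{prop}

\begin{proof}
\emph{The size.} Fix $h\in I_t$ and $y_0$. Along a branch put
$\mathcal M_j=\E_j[\widetilde a_k-\widetilde a_{k-1}]$. We claim that
\begin{equation}\label{Mj}
\|\mathcal M_j\|_2\le15\Lambda\delta_{k-1}N^{j/2}\tau^{-1/2},\qquad0\le j\le J.
\end{equation}
For $k=0$ this follows from $\|\widetilde a_0\|_2\le3\Lambda\delta_0$, which holds because
$S_0$ has size $\delta_0$. For $k\ge1$ and $j=J$ it follows from \eqref{crude}.

Let $k\ge1$ and $j<J$. By \eqref{value}, $\|F_k-F_{k-1}\|_2\le6\Lambda\delta_{k-1}$. Since
$\tau_j-\tau_{j+1}\ge\tau N^{-j}/2$, the conditional form of \eqref{bessel} gives
\[
\|\E_j[(F_k-F_{k-1})\chi_j]\|_2\le6\sqrt2\,\Lambda\delta_{k-1}N^{j/2}\tau^{-1/2}.
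\]
Applying \eqref{key} for $k$ and for $k-1$ proves \eqref{Mj}.

The average over the leaves can be written as
\[
\mathcal A=\mathcal M_0+\sum_{j=1}^JN^{-j}
\sum_{\text{nodes of depth }j}(\mathcal M_j-\mathcal M_{j-1}).
\]
The term belonging to a node has mean zero given all nodes outside the subtree it roots.
So the terms are orthogonal, and
\[
\E|\mathcal A|^2\le\sum_{j=0}^JN^{-j}\|\mathcal M_j\|_2^2
\le225\,L\Lambda^2\delta_{k-1}^2/\tau .
\]
As $h=2\tau$, the sampler has size
$300L^{3/2}\Lambda K^2\delta_{k+1}\le300L^2\delta_{k+1}\le v_{k+1}$.

\emph{The mean.} For fixed $(s,\tau)$ consider the functions
\[
\Psi(y_0)=\E F_k,\qquad\mathcal R(y_0)=\E\widetilde a_k-\nabla\Psi(y_0).
\]
We have $\nabla\Psi=\E[F_k\chi_0]$. Hence \eqref{key} with $j=0$ and \eqref{value} give
\[
|\mathcal R|\le3\Lambda\delta_k,\qquad|\Psi-P_\tau\phi(s,\cdot)|\le3\Lambda\delta_k .
\]
The means $m_1,\dots,m_{k+1}$ telescope, so that
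\[
z_{k+1}(t,\cdot)=m_0(t,\cdot)
+\int_{I_t}e^{-Lh}\big(\nabla P_\tau\Psi+P_\tau\mathcal R\big)\,dh ,
\]
where the integrand is taken at $s=t+h$ and $\tau=h/2$. Put
\[
\Theta=\int_0^\infty e^{-Lh}\,6\Lambda\delta_k\sqrt{2/h}\,dh
\le\frac{16\Lambda\delta_k}{\sqrt L}\le\frac{16\delta_k}{K^2}\le\frac{\delta_{k+1}}2 .
\]
Since $P_h=P_\tau P_\tau$, the estimates \eqref{cut} and \eqref{bessel} yield
$|z_{k+1}-z|\le\delta_n/2+\Theta\le\delta_{k+1}$.

Only $\mathcal R$ contributes to the curl. Using \eqref{bessel} again, we find
$|\curl z_{k+1}|\le\Theta\le\delta_{k+1}$ and
\[
|D\curl z_{k+1}|\le\int_{h_0}^1\frac{12\sqrt2\,\Lambda\delta_k}{h}\,dh
\le170\,L\Lambda K\delta_{k+1}\le v_{k+1}.\qedhere
\]
\end{proof}

\section{Cost estimate and proof of the main result}\label{sec: cost}\label{sec:finish}

\begin{prop}\label{lipschitz}
In the setting of Section \ref{param}, $\bar u(0,0)$ can be computed with root mean square
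error at most $e^{-L}/2$ at a cost of at most $e^{q_1L/\gamma}$, where $q_1$ is universal.
\end{prop}

\begin{proof}
Let $\mathcal C=e^{q_2L}$, with $q_2$ universal, bound the cost of $S_0$, the cost of the
gradient routine, and the $O(dn)$ operations needed to evaluate \eqref{ak}. We show by
induction that $S_k$ costs at most $N^{3k}\mathcal C$.

In the tree of $S_{k+1}$ there are $N^j$ nodes of depth $j$. For $1\le j\le k+1$ each of
them carries at most $4N^j$ runs of samplers with index at most $k+1-j$. So, with a
universal constant $C$, the cost of $S_{k+1}$ is at most
\[
C\sum_{j=1}^{k+1}N^{2j}N^{3(k+1-j)}\mathcal C+CN^{k+2}\mathcal C
\le3CN^{3k+2}\mathcal C\le N^{3(k+1)}\mathcal C .
\]
Since $n\le11L/(\gamma\log L)+1$, we have $N^{3n}\le L^{24}e^{264L/\gamma}$.

For $t\le1-h_0$ let $\widetilde z(t,x)$ be the sum over $l\le n$ of the averages of
$\lceil e^{24L}\rceil$ runs of $S_l$ at $(t,x)$. By $(\mathrm P_n)$,
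\[
\|\widetilde z(t,x)-z(t,x)\|_2\le\delta_n+2v_0e^{-12L}\le2e^{-3L}.
\]
For $t>1-h_0$ put $\widetilde z=0$. Let $U$ be uniform on $[0,1]$ and independent of $W$. By
\eqref{mild}, $\bar u(0,0)$ is the expectation of
\[
\bar g(W_1)+\bar H\big(U,W_U,w(U)z(U,W_U)\big).
\]
This random variable has $L^2$-norm at most $e^{2L}$. Replacing $z$ by $\widetilde z$
changes it by at most $2\Lambda e^{-2L}+2\Lambda A\sqrt{h_0}\le e^{-L}/8$ in $L^2$. By Lemma
\ref{regul}, $\bar H$ can be evaluated up to $e^{-L}/8$ at a cost $e^{O(L)}$. The average of
$\lceil e^{8L}\rceil$ independent copies therefore has the required accuracy, and its cost
is $e^{O(L)}N^{3n}\mathcal C$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Put $\gamma=(1-r\ell)/5$ and $L=\lceil2\log(A_0d/\eps)\rceil+L_0$, where the integer $L_0$
is large and depends only on $c,\ell,r$.

In case (L) we truncate at $M=aA_0$, so that $\bar u(0,0)=Y_0$. Here $\Lambda=6c$, and we
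may take $A=2A_0(1+M)$.

In case (S) we use \eqref{choice} with $R=\sqrt{30L}$. By Proposition \ref{trunc-error},
\[
|\bar u(0,0)-Y_0|\le Cd\,e^{-3L}\le e^{-L}/2 .
\]
We may take $A=2A_0+2c(1+2\rho^r)$. Moreover, $\Lambda\le CL^{r\ell/2}$, and
$r\ell/2<1/2-2\gamma$ because $r\ell<1$.

In both cases \eqref{L-cond} holds if $L_0$ is large enough. Proposition \ref{lipschitz}
then provides an output with $\|\widehat Y-Y_0\|_2\le e^{-L}\le\eps$. Its cost is at most
\[
e^{q_1L/\gamma}\le C\Big(\frac{A_0d}{\eps}\Big)^{10q_1/(1-r\ell)},
\]
which proves the theorem with $q=10q_1$. \qed

\appendix
\section{Appendix: regularization of the Hamiltonian}

We use the following classical fact from convex optimization, see \cite{NY} or
\cite[Theorem 4.3.13]{GLS}. Let a convex function on $\R^d$ be $\lambda$-Lipschitz on the
Euclidean ball of radius $M$. Then its minimum over this ball can be computed from its
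values, up to an error $\eta$, at a cost polynomial in $d$ and $\log(2+\lambda M/\eta)$.

\begin{lem}\label{regul}
Let $\bar H$ and $A$ be as in Section \ref{param}. For each $\delta>0$ there is a measurable
function $H_\delta$, continuously differentiable in $(x,p)$, such that
\[
|H_\delta-\bar H|\le\Lambda\delta,\quad|\nabla_xH_\delta|\le A,\quad
|\nabla_pH_\delta|\le\Lambda,\quad
\nabla_pH_\delta\text{ is }\tfrac\Lambda\delta\text{-Lipschitz in }p .
\]
At any given point, $\bar H$, $\nabla_xH_\delta$ and $\nabla_pH_\delta$ can be computed with
root mean square error at most $\eta\in\,]0,1[$. The cost is bounded by a universal
polynomial in $d,A,\Lambda,M,1/\delta,1/\eta$.
\end{lem}

\begin{proof}
Put $\vartheta(p)=|p|^2/(2\delta)$ for $|p|\le\delta$ and $\vartheta(p)=|p|-\delta/2$
otherwise. We use the Moreau envelopes
\[
Q^\pm(t,x,p)=\min_{|p'|\le M}\{H^\pm(t,\pi x,p')+\kappa\vartheta(p-p')\},\qquad Q=Q^+-Q^- .
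\]
They satisfy $\bar H^\pm-\kappa\delta/2\le Q^\pm\le\bar H^\pm$, and they are $A/2$-Lipschitz
in $x$ and $\kappa$-Lipschitz in $p$. As partial minima of jointly convex functions they
are convex in $p$. Furthermore, $Q^\pm-\kappa|p|^2/(2\delta)$ is a minimum of concave
functions of $p$, hence concave. So $\nabla_pQ^\pm$ exists and is $\kappa/\delta$-Lipschitz
in $p$.

Let $H_\delta=P_\sigma Q$, where $\sqrt\sigma=\min\{\delta,1\}/(A\sqrt d)$. Then
$|H_\delta-Q|\le\delta$, and the four stated properties follow from $\Lambda=2\kappa\ge2$.

The values of $\bar H^\pm$ and $Q^\pm$ are minima of convex $\Lambda$-Lipschitz functions
over the ball of radius $M$. They can therefore be computed up to any error $\eta'$. Forward
differences with step $\theta$ then give $\nabla_pQ$ up to
$\sqrt d\,(\Lambda\theta/\delta+4\eta'/\theta)$. Finally,
\begin{align*}
\nabla_pH_\delta(t,x,p)&=\E\,\nabla_pQ(t,x+\sqrt\sigma\xi,p),\\
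\nabla_xH_\delta(t,x,p)&=\E\big[\big(Q(t,x+\sqrt\sigma\xi,p)-Q(t,x,p)\big)\xi/\sqrt\sigma\big].
\end{align*}
The two integrands have second moments at most $\Lambda^2$ and $3A^2d^2$, and the errors in
the values of $Q$ change the second one by at most $4\eta'\sqrt{d/\sigma}$ in $L^2$. Choosing
$\theta$ and then $\eta'$ polynomially small and averaging polynomially many samples gives
the accuracy $\eta$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BHHJK} C. Beck, F. Hornung, M. Hutzenthaler, A. Jentzen and T. Kruse. Overcoming
the curse of dimensionality in the numerical approximation of Allen--Cahn partial
differential equations via truncated full-history recursive multilevel Picard
approximations. \emph{J. Numer. Math.} 28, 2020.
\bibitem{EHJK} W. E, M. Hutzenthaler, A. Jentzen and T. Kruse. Multilevel Picard iterations
for solving smooth semilinear parabolic heat equations. \emph{Partial Differ. Equ. Appl.} 2,
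2021.
\bibitem{EPQ} N. El Karoui, S. Peng and M. C. Quenez. Backward stochastic differential
equations in finance. \emph{Math. Finance} 7, 1997.
\bibitem{GLRS} H. Geiss, C. Labart, A. Richou and A. Steinicke. Locally Lipschitz path
dependent FBSDEs with unbounded terminal conditions in Brownian and L\'evy settings. arXiv
preprint, 2025.
\bibitem{GZ} S. Geiss and X. Zhou. Regularity of stochastic differential equations on the
Wiener space by coupling. arXiv preprint.
\bibitem{Giles} M. B. Giles. Multilevel Monte Carlo path simulation. \emph{Oper. Res.} 56,
2008.
\bibitem{GH} M. B. Giles and A.-L. Haji-Ali. Multilevel path branching for digital options.
\emph{Ann. Appl. Probab.} 34, 2024.
\bibitem{GLS} M. Gr\"otschel, L. Lov\'asz and A. Schrijver. \emph{Geometric Algorithms and
Combinatorial Optimization}. Springer, 1988.
\bibitem{HJE} J. Han, A. Jentzen and W. E. Solving high-dimensional partial differential
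equations using deep learning. \emph{Proc. Natl. Acad. Sci. USA} 115, 2018.
\bibitem{HOTTW} P. Henry-Labord\`ere, N. Oudjane, X. Tan, N. Touzi and X. Warin. Branching
diffusion representation of semilinear PDEs and Monte Carlo approximation. \emph{Ann. Inst.
Henri Poincar\'e Probab. Stat.} 55, 2019.
\bibitem{HJK} M. Hutzenthaler, A. Jentzen and T. Kruse. Overcoming the curse of
dimensionality in the numerical approximation of parabolic partial differential equations
with gradient-dependent nonlinearities. \emph{Found. Comput. Math.} 22, 2022.
\bibitem{HJKNW} M. Hutzenthaler, A. Jentzen, T. Kruse, T. A. Nguyen and P. von
Wurstemberger. Overcoming the curse of dimensionality in the numerical approximation of
semilinear parabolic partial differential equations. \emph{Proc. R. Soc. A} 476, 2020.
\bibitem{HN} M. Hutzenthaler and T. A. Nguyen. Full history recursive multilevel Picard
approximations suffer from the curse of dimensionality for the Hamilton--Jacobi--Bellman
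equation of a stochastic control problem. arXiv preprint, 2025.
\bibitem{NY} A. S. Nemirovsky and D. B. Yudin. \emph{Problem Complexity and Method
Efficiency in Optimization}. Wiley, 1983.
\bibitem{NNW} A. Neufeld, T. A. Nguyen and S. Wu. Multilevel Picard approximations overcome
the curse of dimensionality in the numerical approximation of general semilinear PDEs with
gradient-dependent nonlinearities. arXiv preprint, 2023.
\bibitem{PP90} E. Pardoux and S. Peng. Adapted solution of a backward stochastic
differential equation. \emph{Systems Control Lett.} 14, 1990.
\bibitem{PP92} E. Pardoux and S. Peng. Backward stochastic differential equations and
quasilinear parabolic partial differential equations. In \emph{Lecture Notes in Control and
Inform. Sci.} 176, Springer, 1992.
\bibitem{Richou} A. Richou. Markovian quadratic and superquadratic BSDEs with an unbounded
terminal condition. \emph{Stochastic Process. Appl.} 122, 2012.
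\end{thebibliography}

\end{document}
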